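\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Exponential sums on reductive groups]{Exponential sums on reductive groups
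and the deformation from Artin--Schreier to Kummer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using arithmetic $\mathcal D$-modules, Fu, Li and Liu bounded the exponential sum of a
nondegenerate Laurent polynomial on a reductive group in terms of its Newton polytope.
We give a short proof of their bound, with the same hypotheses and the same constant.
We deform the Artin--Schreier sheaf to a Kummer sheaf, and use the group action to show
that no vanishing cycles appear. This identifies the cohomology of the sum with that of a
rank one local system on the complement of a general hyperplane section of the complex
group. Its dimension is a number of critical points, which B\'ezout's theorem bounds.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ of characteristic $p$ and a nontrivial additive character
$\psi:k\to\C^*$. A regular function $f$ on a $k$-variety $X$ gives rise to the sum
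$\sum_{x\in X(k)}\psi(f(x))$, and one would like to bound it by an explicit multiple of
$|k|^{\dim X/2}$. This paper is about the case where $X$ is a reductive group and $f$ is
a matrix coefficient.

We work in the setting of \cite{FLL}. Suppose $k$ is the residue field of the ring of
integers $R$ of a finite extension $K$ of $\mathbb Q_p$. Let $G$ be a split reductive group
scheme over $R$ of relative dimension $d$, with split maximal torus $T$, character lattice
$\Lambda$, positive roots $\Phi^+$ and dominant chamber
$\mathfrak C\subset\Lambda_{\mathbb R}$. Given representations
$\rho_j:G\to\mathrm{GL}(V_j)$ $(j=1,\ldots,N)$ on finite free $R$-modules, put
$$\V=\prod_{j=1}^N\mathrm{End}(V_j),\qquad \V^\times=\prod_{j=1}^N\mathrm{GL}(V_j),\qquad
\iota=(\rho_1,\ldots,\rho_N):G\to\V.$$
The group $H=G\times G$ acts on $G$ by left and right multiplication, and on $\V$ by
$(g_1,g_2)\cdot v=\iota(g_1)v\,\iota(g_2)^{-1}$. A point $A$ of $\V$ defines a linear form
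$\phi_A$ on $\V$ and a \emph{Laurent polynomial} $f_A$ on $G$:
$$\phi_A(v)=\sum_{j=1}^N\Tr(A_jv_j),\qquad f_A=\phi_A\circ\iota.$$
Write $\Delta_\infty\subset\Lambda_{\mathbb R}$ for the convex hull of $0$ and the weights
of $V_1,\ldots,V_N$. For a nonempty face $\tau$ of $\Delta_\infty$, let $e(\tau)\in\V(R)$
be the idempotent which is $1$ on the weight spaces $V_j(\lambda)$ with $\lambda\in\tau$
and $0$ on the other weight spaces. Finally set
$$\nu=d!\int_{\Delta_\infty\cap\mathfrak C}\ \prod_{\alpha\in\Phi^+}
\frac{\langle\lambda,\alpha^\vee\rangle^2}{\langle\rho,\alpha^\vee\rangle^2}\,\dd\lambda,$$
where $\rho$ is half the sum of the positive roots and the measure $\dd\lambda$ gives
$\Lambda$ covolume $1$.

\begin{definition}[\cite{FL,FLL}]
A point $A\in\V(\bar k)$ is \emph{nondegenerate} if, for each face $\tau$ of
$\Delta_\infty$ with $0\notin\tau$, the differential of
$$f_{\tau,A}:H_{\bar k}\to\A^1_{\bar k},\qquad h\mapsto\phi_A(h\cdot e(\tau))$$
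vanishes nowhere.
\end{definition}

Our purpose is to give a short proof of the main theorem of \cite{FLL}.

\begin{theorem}[Fu--Li--Liu]\label{thm:sum}
Assume that $\iota$ is quasi-finite. If $k'$ is an extension of $k$ with $q'$ elements and
$A\in\V(k')$ is nondegenerate, then
$$\Big|\sum_{g\in G(k')}\psi\big(\Tr_{k'/k}f_A(g)\big)\Big|\leq\nu\,q'^{\,d/2}.$$
\end{theorem}

It follows from a statement on $\ell$-adic cohomology, where $\ell\neq p$.

\begin{theorem}\label{thm:coh}
Assume that $\iota$ is quasi-finite and that $A\in\V(\bar k)$ is nondegenerate. Let
$\cL_{\psi_0}$ be the Artin--Schreier sheaf of a nontrivial character
$\psi_0:\mathbb F_p\to\Ql^*$. Then $H^i_c(G_{\bar k},f_A^*\cL_{\psi_0})$ is zero for
$i\neq d$, and has dimension at most $\nu$ for $i=d$.
\end{theorem}

For a torus these theorems go back to Adolphson--Sperber \cite{AS} and Denef--Loeser
\cite{DL}. Fu and Li \cite{FL} treated reductive groups by comparison with a
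$\mathcal D$-module in characteristic $0$, at the cost of excluding finitely many primes.
The proof in \cite{FLL} covers every prime. It shows that an arithmetic $\mathcal D$-module
is an overconvergent $F$-isocrystal on the nondegenerate locus, using integral toroidal
embeddings, a Cohen--Macaulay property coming from Frobenius splitting, and characteristic
varieties at every level. We need none of this, and we do not reprove the statement on
isocrystals; its $\ell$-adic counterpart is Remark \ref{rem:lisse}.

The new step here is Theorem \ref{thm:compare}, which transports the cohomology of the sum
to characteristic $0$. No smooth compactification over $R$ is required. Instead, at each
boundary point of $\iota(G)$ in projective space, a one-parameter symmetry forces the nearby
cycles to vanish. The other ideas are known. The deformation from Artin--Schreier to Kummer
is due to Waterhouse \cite{W} and Sekiguchi--Oort--Suwa \cite{SOS}. Lemma \ref{lem:homotopy}
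is a form of the usual homotopy argument for sheaves. Its first application is a case of
the contraction principle for $\mathbb G_m$-actions (compare \cite{Ri}), and the second is
modelled on the acyclicity of the Fourier kernel at infinity \cite{KL}. Over $\C$ we count
the zeros of a logarithmic form as in Silvotti \cite{Si} and Huh \cite{Huh}. Euler
characteristics of hyperplane sections of reductive groups have been studied by Kaveh
\cite{Kav} and Kiritchenko \cite{Kir}, and the number $\nu$ comes from the degree formula of
Kazarnovskii \cite{Kaz} and Brion \cite{Br}.

Section 1 constructs the deformation and reduces the two theorems to a comparison theorem
and a theorem over $\C$. These are proved in Sections 2 and 3. The appendix contains two
facts on reductive groups, with proofs.

\section{The Kummer--Artin--Schreier sheaf}

\subsection{Notation}
From now on $\iota$ is quasi-finite, and $d\geq1$, the case $d=0$ being trivial. Let
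$\zeta$ be a primitive $p$-th root of unity, and let $\tilde R$ be the completed ring of
integers of the maximal unramified extension of $K(\zeta)$. It has residue field $\bar k$.
Denote its maximal ideal by $\mathfrak m$, and let $s$ and $\bar\eta$ be the closed point
and a geometric generic point of $S=\Spec\tilde R$. We fix field isomorphisms of $\Ql$ and
of the algebraic closure of $\mathrm{Frac}\,\tilde R$ with $\C$, so that $\bar\eta=\Spec\C$.
We regard $G$, $H$ and $\V$ as $S$-schemes, and embed $\V$ in the projective space
$\PP=\{[z:v]\}$ by $v\mapsto[1:v]$. A sheaf means a constructible $\Ql$-sheaf.

\subsection{The deformation}\label{deformation}
We recall the construction of \cite{W,SOS}. For $c\in\tilde R$, the law
$y*y'=y+y'+cyy'$ makes $\Gamma_c=\Spec\tilde R[y,(1+cy)^{-1}]$ a smooth commutative group
scheme. If $0\neq c\in\mathfrak m$, its special fiber is $\mathbb G_a$, and $y\mapsto1+cy$
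identifies its generic fiber with $\mathbb G_m$. Put
$$\epsilon=(\zeta-1)^p,\qquad\Gamma=\Gamma_\epsilon,\qquad
\wp(y)=\frac{(1+(\zeta-1)y)^p-1}{\epsilon}.$$
Since $p/(\zeta-1)^{p-1}$ is a unit and $\wp(1)=0$, the polynomial $\wp$ is monic with
coefficients in $\tilde R$, and $\wp(y)\equiv y^p-y\bmod\mathfrak m$. The identities
$$1+\epsilon\wp(y)=(1+(\zeta-1)y)^p,\qquad
\wp'(y)=\frac{p}{(\zeta-1)^{p-1}}(1+(\zeta-1)y)^{p-1}$$
show that $\wp:\Gamma_{\zeta-1}\to\Gamma$ is a finite \'etale homomorphism of degree $p$.
Its kernel is constant because $S$ is strictly local, and equals $\mathbb F_p$ on the special
fiber. Pushing out the torsor $\wp$ by $\psi_0^{-1}$ gives a lisse sheaf $\cL$ of rank one
on $\Gamma$. Let $\cL_!$ be its extension by zero to $\A^1_S$. Then:
\begin{enumerate}[(a)]
\item $\cL|_{\Gamma_s}=\cL_{\psi_0}$, and this sheaf is not constant.
\item $\cL|_{\Gamma_{\bar\eta}}$ is the pullback by $y\mapsto1+\epsilon y$ of a Kummer sheaf
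$\cK$ of order $p$ on $\mathbb G_{m,\C}$.
\item The pullback of $\cL_!$ by the action $\Gamma\times\A^1\to\A^1$,
$(y,u)\mapsto y*u=y+u+\epsilon yu$, is isomorphic to $\cL\boxtimes\cL_!$.
\end{enumerate}
Property (c) holds over $\Gamma\times\Gamma$ because $\wp$ is a homomorphism. Both sides
vanish elsewhere, since $1+\epsilon(y*u)=(1+\epsilon y)(1+\epsilon u)$.

For $B\in\V(\C)$, set
$$\varphi_B=1+f_B,\qquad U_B=\{g\in G_\C:\ \varphi_B(g)\neq0\}.$$

\begin{theorem}\label{thm:compare}
Let $A\in\V(\bar k)$ be nondegenerate, let $\tilde A\in\V(\tilde R)$ be any lifting of $A$,
and let $B=\epsilon\tilde A$. For all $i$ we have
$$H^i_c(G_{\bar k},f_A^*\cL_{\psi_0})\cong H^i_c(U_B,\varphi_B^*\cK).$$
\end{theorem}

\begin{theorem}\label{thm:complex}
There is a nonempty Zariski open subset $\Omega$ of $\V_\C$ such that for $B\in\Omega$ we
have $H^i_c(U_B,\varphi_B^*\cK)=0$ for $i\neq d$, and
$$\dim H^d_c(U_B,\varphi_B^*\cK)=(-1)^d\chi(U_B)\leq\nu.$$
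\end{theorem}

\subsection{Proof of Theorems \ref{thm:sum} and \ref{thm:coh}}
The liftings $\tilde A$ of $A$ form a coset of $\mathfrak m\V(\tilde R)$. In linear
coordinates, the points $\epsilon\tilde A$ therefore fill a product of infinite subsets of
$\C$, which is Zariski dense in $\V_\C$. Choose $\tilde A$ with $\epsilon\tilde A\in\Omega$.
Theorem \ref{thm:coh} now follows from Theorems \ref{thm:compare} and \ref{thm:complex}.

For Theorem \ref{thm:sum}, write $\psi(x)=\psi_0(\Tr_{k/\mathbb F_p}(bx))$ with $b\in k^*$.
As $bA$ is again nondegenerate, we may assume $b=1$. By the Grothendieck trace formula
\cite[Rapport 3.2]{SGA4h} and Theorem \ref{thm:coh}, the sum is $(-1)^d$ times the trace of
the geometric Frobenius of $k'$ on $H^d_c(G_{\bar k},f_A^*\cL_{\psi_0})$. This space has
dimension at most $\nu$. The sheaf $f_A^*\cL_{\psi_0}$ is pure of weight $0$, so the
eigenvalues have absolute value at most $q'^{\,d/2}$ by Deligne's theorem
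\cite[3.3.1]{De}. \qed

\begin{remark}\label{rem:lisse}
The following is not needed in the sequel. Shrinking $\Omega$ so that $\chi(U_B)$ is constant
on it, we see that the dimension in Theorem \ref{thm:coh} is the same for all nondegenerate
$A$. The complex on $\V_{\bar k}$ with stalks $R\Gamma_c(G_{\bar k},f_A^*\cL_{\psi_0})$
becomes perverse after a shift by $d+\dim\V_{\bar k}$, being the Fourier transform of
$\iota_!\Ql[d]$ (see \cite[Section 1]{FL}). On an open set of nondegenerate points it is
thus of the form $\mathcal H[-d]$, where $\mathcal H$ is a sheaf of constant rank. By
perversity, $\mathcal H\to j_*j^*\mathcal H$ is injective for every dense open immersion $j$.
Taking $j$ with $j^*\mathcal H$ lisse and comparing ranks, we find that $\mathcal H$ is lisse.
\end{remark}

\section{Calculation on nearby cycles}

\subsection{Nearby cycles}
For a sheaf $\cF$ on an $S$-scheme $X$ of finite type, the complex of nearby cycles
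$R\Psi(\cF)$ on $X_s$ is constructible, and there is a canonical morphism
$\cF|_{X_s}\to R\Psi(\cF)$. We call $\cF$ \emph{acyclic at} $x\in X(\bar k)$ if this morphism
is an isomorphism at $x$. We use the following standard facts
(\cite[XIII 2.1]{SGA7}, \cite[Finitude 3.2]{SGA4h}).
\begin{enumerate}[(N1)]
\item An $S$-morphism $a:X'\to X$ induces a morphism $a_s^*R\Psi(\cF)\to R\Psi(a^*\cF)$,
functorial in $\cF$ and compatible with composition in $a$. It is an isomorphism at the points
where $a$ is smooth.
\item $R\Psi$ commutes with tensoring by a lisse sheaf on $X$.
\item $R\Psi$ commutes with proper direct images. In particular, if $X$ is proper over $S$ and
$\cF$ is acyclic at all points of $X(\bar k)$, then
$H^i(X_s,\cF)\cong H^i(X_{\bar\eta},\cF)$.
\end{enumerate}
These are compatible with the canonical morphism. By (N1), the constant sheaf on a smooth
$S$-scheme is acyclic everywhere.

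\begin{lemma}\label{lem:homotopy}
Let $\cF$ be a sheaf on $X$ and let $x\in X(\bar k)$. Let $C$ be a smooth $S$-scheme with
$C_s$ connected, and $\cN$ a lisse sheaf of rank one on $C$. Suppose given an $S$-morphism
$a:C\times X\to X$ with $a(C_s\times\{x\})=\{x\}$, and a morphism of sheaves
$$\theta:a^*\cF\to\cN\boxtimes\cF.$$
For $c\in C(S)$, denote by $a_c$ and $\theta_c$ their restrictions to $\{c\}\times X$.
Assume that for some $c_1\in C(S)$, the map $a_{c_1}$ is the identity and $\theta_{c_1}$ is an
isomorphism. Then $R\Psi(\cF)_x=0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\theta_{c_0}=0$ for some $c_0\in C(S)$;
\item $\cN|_{C_s}$ is not constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and put $M=R^i\Psi(\cF)_x$. By (N1) and (N2) we have morphisms
$$a_s^*R^i\Psi(\cF)\to R^i\Psi(a^*\cF)\xrightarrow{\ \theta\ }R^i\Psi(\cN\boxtimes\cF)
\cong\cN|_{C_s}\boxtimes R^i\Psi(\cF).$$
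Restricting to $C_s\times\{x\}$, we get a morphism of lisse sheaves on $C_s$
$$\Theta:M_{C_s}\to\cN|_{C_s}\otimes M,$$
where $M_{C_s}$ is the constant sheaf. Let $c\in C(S)$ and trivialize $c^*\cN$. The
compatibilities in (N1), applied to $(c,\mathrm{id}):X\to C\times X$, show that the stalk of
$\Theta$ at $c(s)$ is the composite
$$M\to R^i\Psi(a_c^*\cF)_x\xrightarrow{\ \theta_c\ }M.$$
This is bijective for $c=c_1$. Since $C_s$ is connected, $\Theta$ is an isomorphism. In case
(i) its stalk at $c_0(s)$ is the zero map, so $M=0$. In case (ii) the sheaf
$\cN|_{C_s}\otimes M$ is constant, so again $M=0$.
\end{proof}

\subsection{}\label{sheaves}
Keep the notation of Theorem \ref{thm:compare}, and put $\cF=\iota_!\Ql$. As $\iota$ is
quasi-finite and equivariant, $\cF$ is an $H$-equivariant sheaf on $\V$, and it vanishes
outside $\V^\times$. Let $\cE$ be the extension by zero from $\V$ to $\PP$ of
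$$\cF\otimes\phi_{\tilde A}^*\cL_!\cong\iota_!(f_{\tilde A}^*\cL_!).$$
Both $\cF$ and $\cE$ are supported on the closure $\overline X$ of $\iota(G)$ in $\PP$, so
they are acyclic at points outside $\overline X$. The points of $\overline X(\bar k)$ are
described in Proposition \ref{prop:orbits}.

\begin{proposition}\label{prop:finite}
The sheaf $\cE$ is acyclic at every point $x\in\V(\bar k)$.
\end{proposition}

\begin{proof}
The sheaf $\phi_{\tilde A}^*\cL_!$ is lisse on the open set
$\{1+\epsilon\phi_{\tilde A}\neq0\}$, which contains $\V_s$. By (N2) it is enough to treat
$\cF$. Over $\V^\times$ the morphism $\iota$ is finite by Proposition \ref{prop:orbits}(i),
and $G$ is smooth over $S$. So $\cF$ is acyclic at the points of $\V^\times(\bar k)$ by (N3).

Suppose $x$ lies in $\overline X$ but not in $\V^\times$. Then $\cF_x=0$, and we must show
$R\Psi(\cF)_x=0$. By Proposition \ref{prop:orbits}(ii), $x=h\cdot e(\tau)$ with
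$h\in H(\bar k)$ and $0\in\tau$. Lifting $h$ to $H(\tilde R)$ and using equivariance, we may
assume $x=e(\tau)$. Note that $e(\tau)$ is not invertible.

Choose a cocharacter $\mu$ of $T$ such that $\langle\,\cdot\,,\mu\rangle$ is nonnegative on
$\Delta_\infty$ and vanishes there exactly on $\tau$. Since $\iota(\mu(t))$ acts on
$V_j(\lambda)$ by $t^{\langle\lambda,\mu\rangle}$, the map $(t,v)\mapsto\iota(\mu(t))v$
extends to a morphism $a:\A^1\times\V\to\V$, with
$$a(1,v)=v,\qquad a(0,v)=e(\tau)v,\qquad a(t,e(\tau))=e(\tau).$$
Over $\mathbb G_m\times\V$, equivariance gives $a^*\cF\cong\Ql\boxtimes\cF$. Over
$\{0\}\times\V$ the sheaf $a^*\cF$ is zero, because $e(\tau)v$ is never invertible. Hence this
isomorphism extends to a morphism $\theta:a^*\cF\to\Ql\boxtimes\cF$ on $\A^1\times\V$, with
$\theta_1$ an isomorphism and $\theta_0=0$. Now apply Lemma \ref{lem:homotopy}(i).
\end{proof}

\begin{proposition}\label{prop:infinity}
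The sheaf $\cE$ is acyclic at every point $x\in\PP(\bar k)-\V(\bar k)$.
\end{proposition}

\begin{proof}
Here $\cE_x=0$, and we must show $R\Psi(\cE)_x=0$. We may assume $x\in\overline X$. By
Proposition \ref{prop:orbits}(ii), $x=[0:h_0\cdot e(\tau)]$ with $h_0\in H(\bar k)$ and
$0\notin\tau$. Let $W$ be the complement of the zero section in $\A^1\times\V$, with
coordinates $(z,v)$. Consider the morphisms
\begin{align*}
\beta&:H\times W\to\PP,&(h,z,v)&\mapsto[z:h\cdot v],\\
\gamma&:H\times W\to\A^1\times W,&(h,z,v)&\mapsto(\phi_{\tilde A}(h\cdot v),z,v),
\end{align*}
and the $\bar k$-point $w=(h_0,0,e(\tau))$, for which $\beta(w)=x$. The morphism $\beta$ is
smooth, being the composite of an automorphism of $H\times W$ and the projections
$H\times W\to W\to\PP$. The morphism $\gamma$ is a $W$-morphism between smooth $W$-schemes,
and on the fibers over $(0,e(\tau))\in W(\bar k)$ it is $f_{\tau,A}$. By nondegeneracy,
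$\gamma$ is smooth at $w$.

Let $\cG$ be the sheaf on $\A^1\times W$, with coordinates $(u,z,v)$, obtained by extending
$$(u/z)^*\cL_!\otimes(v/z)^*\cF$$
by zero from $\{z\neq0\}$. Then $\beta^*\cE\cong\gamma^*\cG$: both sides vanish on $\{z=0\}$,
and they agree on $\{z\neq0\}$ by the equivariance of $\cF$. Applying (N1) twice, we get
$$R\Psi(\cE)_x\cong R\Psi(\cG)_{\gamma(w)}.$$

Now let $\Gamma$ act on $\A^1\times W$ by
$$a(y,(u,z,v))=(u+yz+\epsilon yu,\ z,\ v).$$
This action leaves $z$ and $v$ unchanged and replaces $u/z$ by $y*(u/z)$. So
$a^*\cG\cong\cL\boxtimes\cG$ by \ref{deformation}(c). At the point $\gamma(w)$ we have $z=0$
and $\epsilon=0$, so $\gamma(w)$ is fixed by $\Gamma_s$. By \ref{deformation}(a) we may apply
Lemma \ref{lem:homotopy}(ii), with $c_1$ the unit section of $\Gamma$. It gives
$R\Psi(\cG)_{\gamma(w)}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}
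By the two propositions and (N3), we have $H^i(\PP_s,\cE)\cong H^i(\PP_{\bar\eta},\cE)$. By
the definition of $\cE$, this reads
$$H^i_c(G_s,f_{\tilde A}^*\cL_!)\cong H^i_c(G_{\bar\eta},f_{\tilde A}^*\cL_!).$$
By \ref{deformation}(a) and (b), these are the two groups in the theorem. \qed

\section{Calculation on the complex group}

\subsection{A compactification}\label{compactification}
In this section all varieties are over $\C$, and we pass freely between \'etale and classical
cohomology. By Hironaka's theorem, $G$ is a dense open subset of a smooth projective variety
$Y$ such that $D=Y-G$ is a simple normal crossing divisor and $\iota$ extends to
$\bar\iota:Y\to\PP$. Put $\cO_Y(1)=\bar\iota^*\cO_\PP(1)$, and denote its top
self-intersection number by $\deg Y$.

The hyperplanes $\Pi_B=\{z+\phi_B(v)=0\}$ with $B\in\V$ form a dense open subset of the dual
projective space. Apply Bertini's theorem to $Y$ and to all intersections of components of
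$D$. We obtain a nonempty open set $\Omega\subset\V$ such that for $B\in\Omega$ the divisor
$Z=\bar\iota^*\Pi_B$ is smooth, has no component in common with $D$, and $D+Z$ has simple
normal crossings. Fix $B\in\Omega$, and write $\varphi$, $U$, $\Pi$ for $\varphi_B$, $U_B$,
$\Pi_B$. Then $U=Y-(D\cup Z)$ is smooth and affine, and
\begin{equation}\label{eq:div}
\mathrm{div}(\varphi)=Z-\bar\iota^*\{z=0\},
\end{equation}
where the second divisor is supported in $D$.

\begin{proposition}\label{prop:vanishing}
We have $H^i_c(U,\varphi^*\cK)=0$ for $i\neq d$.
\end{proposition}

\begin{proof}
Artin's theorem \cite[XIV 3.2]{SGA4} says that a sheaf on an affine variety of dimension $d$
has no cohomology in degrees $>d$. With Poincar\'e duality on $U$, this settles the case
$i<d$.

Let $\cG$ be the extension by zero of $\varphi^*\cK$ from $U$ to $Y-Z$, and let $j$ be the
inclusion of $Y-Z$ in $Y$. We claim that $Rj_*\cG$ vanishes on $Z$. By \eqref{eq:div}, near a
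point of $Z$ there are analytic coordinates in which
$$Z=\{y_1=0\},\qquad D=\{y_2\cdots y_r=0\},\qquad\varphi=y_1y_2^{-m_2}\cdots y_r^{-m_r}.$$
So $\cG$ is locally the external product of $\cK$ on the punctured $y_1$-disc and a sheaf in
the remaining variables. As $\cK$ has rank one and nontrivial monodromy, its cohomology on a
punctured disc is zero. The claim follows from the K\"unneth formula. Thus
$j_!\cG\cong Rj_*\cG$, and
$$H^i_c(U,\varphi^*\cK)\cong H^i(Y-Z,\cG)\cong H^i(\PP-\Pi,R\bar\iota_*\cG).$$
The morphism $\bar\iota:Y-Z\to\PP-\Pi$ is proper and its restriction to $U$ is quasi-finite.
Hence $R\bar\iota_*\cG=(\bar\iota|_U)_!\,\varphi^*\cK$ is a sheaf in degree $0$. It is
supported on $\bar\iota(Y)-\Pi$, which is affine of dimension $d$. So Artin's theorem also
settles the case $i>d$.
\end{proof}

\begin{proposition}\label{prop:count}
We have $(-1)^d\chi(U)\leq\deg Y$.
\end{proposition}

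\begin{proof}
Let $\delta$ be the character $\prod_j\det\rho_j$ of $G$, and consider
$$\omega=\frac{\dd\varphi}{\varphi}+\sqrt2\,\frac{\dd\delta}{\delta}
\ \in\ H^0\big(Y,\Omega^1_Y(\log(D+Z))\big).$$
Its residue along a component $E$ of $D+Z$ is the constant
$\mathrm{ord}_E\,\varphi+\sqrt2\,\mathrm{ord}_E\,\delta$. To see that this is nonzero, we
check that the two orders are not both zero. If $E\subset Z$, or if
$\bar\iota(E)\subset\{z=0\}$, then $\mathrm{ord}_E\,\varphi\neq0$ by \eqref{eq:div}.
Otherwise $E\subset D$ and the generic point of $E$ maps into $\V$. Since $G\to\V^\times$ is
finite, $G$ is both dense and closed in $\bar\iota^{-1}(\V^\times)$, so that
$\bar\iota^{-1}(\V^\times)=G$. The generic point of $E$ therefore maps into $\V-\V^\times$,
and $\mathrm{ord}_E\,\delta>0$.

It follows that $\omega$, as a section of $\Omega^1_Y(\log(D+Z))$, has no zero on $D\cup Z$.
Its zero scheme $Q$ is projective and lies in the affine variety $U$, so it is finite. Hence
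$$\mathrm{length}\,Q=\int_Yc_d\big(\Omega^1_Y(\log(D+Z))\big)=(-1)^d\chi(U),$$
where the second equality is the logarithmic Poincar\'e--Hopf theorem, valid for any simple
normal crossing divisor on a smooth projective variety (\cite{No,Si}; see also
\cite[Section 2.4]{Huh}).

Let $\xi_1,\ldots,\xi_d$ be a basis of the left invariant vector fields on $G$. They trivialize
the tangent bundle, so $Q$ is cut out in $U$ by the functions
$$w_i=\varphi\cdot\omega(\xi_i)=\xi_i\varphi+\sqrt2\,\frac{\xi_i\delta}{\delta}\,\varphi
\qquad(i=1,\ldots,d).$$
Here $\xi_i\delta/\delta$ is a constant, and $\xi_i$ preserves the span of the matrix entries
of the $\rho_j$. So each $w_i$ is the restriction to $G$ of an affine linear function on $\V$,
and defines a section of $\cO_Y(1)$. The points of $Q$ are isolated common zeros of these $d$
sections. Under a small perturbation of the sections, an isolated common zero splits into
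nearby zeros of the same total multiplicity. As $\cO_Y(1)$ is globally generated, a general
perturbation has exactly $\deg Y$ common zeros, counted with multiplicity. Therefore
$\mathrm{length}\,Q\leq\deg Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complex}}
Take $\Omega$ as in \ref{compactification}. A local system of rank one on $U$ has compactly
supported Euler characteristic $\chi(U)$. So Proposition \ref{prop:vanishing} gives the
vanishing and the equality $\dim H^d_c(U,\varphi^*\cK)=(-1)^d\chi(U)$. By Proposition
\ref{prop:count} and Lemma \ref{lem:degree}, this number is at most $\nu$. \qed

\section{Appendix}

\subsection{}
We use the Cartan decomposition in the following form \cite[Theorem 1.3 and Remark 3.5]{AHH}.
Let $R'$ be a complete discrete valuation ring over $\tilde R$, with fraction field $K'$ and
uniformizer $\varpi$. Then every $g\in G(K')$ can be written as
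\begin{equation}\label{eq:cartan}
g=h\cdot\mu(\varpi),\qquad h\in H(R'),\quad\mu\in\mathrm{Hom}(\mathbb G_m,T).
\end{equation}
A version of part (ii) below appears, with another proof, in the appendix of \cite{FLL}.

\begin{proposition}\label{prop:orbits}
Let $\overline X$ be the closure of $\iota(G)$ in the $S$-scheme $\PP$.
\begin{enumerate}[(i)]
\item The morphism $\iota:G\to\V^\times$ is finite.
\item For every $x\in\overline X(\bar k)$ there are $h\in H(\bar k)$ and a face $\tau$ of
$\Delta_\infty$ such that either $0\in\tau$ and $x=[1:h\cdot e(\tau)]$, or $0\notin\tau$ and
$x=[0:h\cdot e(\tau)]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $\iota$ is quasi-finite, it is enough to verify the valuative criterion of properness,
and complete discrete valuation rings suffice for this. Let $g\in G(K')$ satisfy
$\iota(g)\in\V^\times(R')$, and write it as in \eqref{eq:cartan}. Then
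$\iota(\mu(\varpi))\in\V^\times(R')$, so $\langle\lambda,\mu\rangle=0$ for every weight
$\lambda$ of every $V_j$. Thus $\iota\circ\mu$ is constant. By quasi-finiteness $\mu$ is
trivial, and $g\in G(R')$.

(ii) Give $\overline X$ its reduced structure. It is integral, and $x$ is not its generic
point. By \cite[7.1.7]{EGA2}, the local ring $\cO_{\overline X,x}$ is dominated by a discrete
valuation ring of the function field of $G$. Let $R'$ be its completion. The generic point of
$G$ gives $g\in G(K')$ such that $[1:\iota(g)]\in\PP(K')=\PP(R')$ specializes to $x$. Write
$g$ as in \eqref{eq:cartan}. Let $-m$ be the minimum of $\langle\,\cdot\,,\mu\rangle$ on
$\Delta_\infty$, and $\tau$ the face on which it is attained. Then $m\geq0$, with equality
exactly when $0\in\tau$. We have
$$[1:\iota(g)]=[\varpi^m:h\cdot\varpi^m\iota(\mu(\varpi))],$$
and $\varpi^m\iota(\mu(\varpi))$ is an element of $\V(R')$ with reduction $e(\tau)$. If $m>0$,
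the vertices of $\tau$ are weights, so $e(\tau)\neq0$. Hence $x$ lies in the image of the orbit
map $H_s\to\PP_s$ of $[1:e(\tau)]$ if $0\in\tau$, and of $[0:e(\tau)]$ if $0\notin\tau$. The
fiber of this map over $x$ is a nonempty $\bar k$-scheme of finite type, so it has a
$\bar k$-point.
\end{proof}

The last lemma is the half of the Kazarnovskii--Brion formula \cite{Kaz,Br} that we need. As in
\cite{Br}, it comes from Weyl's dimension formula.

\begin{lemma}\label{lem:degree}
In the notation of \ref{compactification}, we have $\deg Y\leq\nu$.
\end{lemma}

\begin{proof}
Fix a norm on $\V(\C)$. For $m\geq1$, let $P_m\subset\C[G]$ be the space of functions $w$ with
$$|w(g)|=O\big((1+\|\iota(g)\|)^m\big)\quad\text{on }G(\C).$$
A section of $\cO_Y(m)$ is bounded for the Fubini--Study metric, because $Y(\C)$ is compact.
So division by $z^m$ embeds $H^0(Y,\cO_Y(m))$ in $P_m$.

Let $E_\lambda$ be the irreducible representation of $G_\C$ with highest weight $\lambda$. The
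ring $\C[G]$ is the direct sum of the pairwise nonisomorphic irreducible $H$-modules
$E_\lambda^*\otimes E_\lambda$. Being $H$-stable, $P_m$ is the sum of some of them. If
$E_\lambda^*\otimes E_\lambda\subset P_m$, then $P_m$ contains a matrix coefficient whose
restriction to $T$ is $\lambda$. Evaluating it at $\mu(t)$ and letting $t\to+\infty$, we get
$$\langle\lambda,\mu\rangle\leq m\max_{\lambda'\in\Delta_\infty}\langle\lambda',\mu\rangle$$
for every cocharacter $\mu$ of $T$. This means $\lambda\in m\Delta_\infty$. Weyl's dimension
formula now gives
$$\dim H^0(Y,\cO_Y(m))\leq\sum_{\lambda\in\Lambda\cap m\Delta_\infty\cap\mathfrak C}\
\prod_{\alpha\in\Phi^+}
\frac{\langle\lambda+\rho,\alpha^\vee\rangle^2}{\langle\rho,\alpha^\vee\rangle^2}.$$
Multiply both sides by $d!/m^d$ and let $m\to\infty$. Since $\cO_Y(1)$ is nef, the left side
tends to $\deg Y$ by the asymptotic Riemann--Roch theorem \cite[Corollary 1.4.41]{La}. Since
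$d=\mathrm{rank}\,\Lambda+2|\Phi^+|$, the right side is a Riemann sum up to $O(1/m)$, and tends
to $\nu$.
\end{proof}

\end{document}
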